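\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sloc}{\mathrm{sloc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Grushin multipliers via Mehler's formula]
{A short proof of the sharp $p$-specific spectral multiplier theorem for Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Niedorf showed that spectral multipliers of the Grushin operator
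$L=-\Delta_x-|x|^2\Delta_y$ on $\R^{d_1}\times\R^{d_2}$ are bounded on $L^p$ for
$1<p\le\min\{\frac{2d_1}{d_1+2},\frac{2(d_2+1)}{d_2+3}\}$ if they satisfy a
H\"ormander condition of order $s>(d_1+d_2)(1/p-1/2)$. We give a short proof of
this theorem and of its companion for Bochner--Riesz means. Cauchy's
inequalities, applied to Mehler's formula, show that the pieces of a joint dyadic
decomposition in $L$ and $(-\Delta_y)^{1/2}$ are localized on Euclidean boxes
whose size does not depend on the base point. The classical argument for radial
Fourier multipliers then applies. The proof uses no sub-Riemannian geometry, no
finite propagation speed, and no weighted Plancherel estimates.
\end{abstract}

\maketitle

\section{Introduction}

A non-negative self-adjoint operator $L$ on $L^2(\R^d)$ and a bounded Borel
function $F:\R\to\C$ determine a bounded operator $F(L)$ on $L^2(\R^d)$. One would
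like to know how smooth $F$ has to be for $F(L)$ to be bounded on $L^p(\R^d)$ as
well. Smoothness is measured by
\[
\norm{F}_{\sloc,s}:=\sup_{t>0}\norm{\chi F(t\,\cdot\,)}_{L^2_s(\R)},
\]
where $L^2_s(\R)$ is the Sobolev space of order $s$ and
$0\neq\chi\in C_c^\infty(0,\infty)$. Different cutoffs $\chi$ give equivalent norms.

For $L=-\Delta$, H\"ormander's theorem \cite{Hoe60} says that any $s>d/2$ suffices
for all $1<p<\infty$. For a single exponent $1<p\le 2(d+1)/(d+3)$, the order
$s>d(1/p-1/2)$ is enough. This goes back to M.~Christ \cite{Ch85} and A.~Seeger
\cite{Se86}, who built on the argument of C.~Fefferman and E.~M.~Stein \cite{Fe73}
that derives multiplier bounds from Fourier restriction estimates. For
sub-Laplacians, general methods produce the homogeneous dimension in place of the
smaller topological dimension $d$. The first theorems with threshold $d/2$ were
obtained on Heisenberg (type) groups by D.~M\"uller and E.~M.~Stein \cite{MueSt94}
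and by W.~Hebisch \cite{He93}.

This note concerns the Grushin operator
\[
L=-\Delta_x-|x|^2\Delta_y,\qquad (x,y)\in\R^{d_1}\times\R^{d_2}=\R^d.
\]
Put $D:=\max\{d,2d_2\}$. A.~Martini and A.~Sikora \cite{MaSi12} proved the analogue
of H\"ormander's theorem for $s>D/2$, and A.~Martini and D.~M\"uller \cite{MaMue14}
reached $s>d/2$. P.~Chen and E.~M.~Ouhabaz \cite{ChOu16} showed that
$s>D(1/p-1/2)$ suffices when
\[
1<p\le p_{d_1,d_2}:=\min\Big\{\frac{2d_1}{d_1+2},\frac{2(d_2+1)}{d_2+3}\Big\}.
\]
L.~Niedorf \cite{Ni22} then replaced $D$ by $d$, which is best possible by
\cite{MaMueNi23}. We give new proofs of his two theorems.

\begin{theorem}\label{thm:mult}
If $1<p\le p_{d_1,d_2}$ and $s>d(1/p-1/2)$, then
\[
\norm{F(L)}_{p\to p}\le C_{p,s}\norm{F}_{\sloc,s}
\]
for every bounded Borel function $F:\R\to\C$.
\end{theorem}

\begin{theorem}\label{thm:riesz}
If $1\le p\le p_{d_1,d_2}$ and $\delta>d(1/p-1/2)-1/2$, then
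\[
\sup_{t\ge0}\norm{(1-tL)_+^\delta}_{p\to p}<\infty.
\]
\end{theorem}

The proof in \cite{Ni22} localizes to Carnot--Carath\'eodory balls by finite
propagation speed. Balls far from $\{x=0\}$ require a separate restriction
estimate, based on pointwise bounds for Hermite functions. On the other balls, the
operator is decomposed according to the size of $L/T$, where
$T:=(-\Delta_y)^{1/2}$. For small $L/T$ the balls are subdivided further, and the
interaction between the parts is controlled by the weighted Plancherel estimate of
\cite{MaMue14}. Error terms are handled by the sharp multiplier theorem of
\cite{MaMue14}, and the dyadic pieces of $F$ are summed by a Calder\'on--Zygmund
criterion from \cite{ChOuSiYa16}. This method has since been carried over to
two-step groups \cite{NiH,NiM}. J.~Singh's recent work \cite{Si26} on square
functions for $L$ also draws on the sub-Riemannian geometry and on the estimates
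of \cite{MaMue14,Ni22}.

Our argument rests on one observation. The Fourier transform in $y$ turns $L$ into
the harmonic oscillators $-\Delta_x+\rho^2|x|^2$, $\rho>0$. Their heat kernels at a
complex time $z$ with $\Re z=1$ keep their Gaussian bound when $\rho$ moves into a
complex disc of radius $\rho/(4|z|)$. Hence each derivative $\rho\partial_\rho$
costs only one factor of $|z|$. It follows that the part of $e^{-zL}$ where
$T\sim\mu$ has a kernel which decays rapidly outside the box
\[
|x-a|\lesssim|z|,\qquad |y-b|\lesssim|z|/\mu,
\]
for \emph{every} base point $(a,b)$ and \emph{every} $\mu>0$. In H\"older's
inequality, the factor $\mu^{-d_2}$ in the volume of this box cancels against the
power of $\mu$ in the restriction estimate. After rescaling $y$, each piece
therefore behaves like a radial Fourier multiplier on $\R^d$, and the pieces can be
summed by Littlewood--Paley theory. No cases have to be distinguished. Beyond
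textbook real analysis, the proof of Theorem~\ref{thm:mult} uses only the Hermite
expansion with Mehler's formula, the non-endpoint restriction theorem of Tomas, and
Stein's multiplier theorem for contraction semigroups.

The remaining ingredients are known. The truncated restriction estimate is a
variant of the one in \cite{Ni22}, and we reprove it by the method of
\cite{ChOu16,Ni22}. Boxes of the above shape also occur in \cite{Ni22}, in the
regime where $|a|$ and $1/\mu$ are $O(|z|)$. The passage from restriction estimates
to weighted $L^2$-inequalities is that of \cite{Fe73,Ch85}. Two-parameter
Littlewood--Paley theory for a sub-Laplacian and a central derivative was developed
by D.~M\"uller, F.~Ricci and E.~M.~Stein \cite{MueRiSt95}. Writing multipliers in
terms of complex time heat kernels is standard \cite{DuOuSi02}, and was combined
with Mehler type formulas on two-step groups in \cite{MaMue16,Ya26}. The estimate
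closest to ours is Z.~Yang's \cite[(2.9)]{Ya26}, where each derivative in the
central frequency costs $|z|^2$. Complex central frequencies are classical in the
study of heat kernel asymptotics \cite{Ga77}.

\medskip

Section~\ref{sec:heat} contains the kernel estimate and Section~\ref{sec:rest} the
restriction estimate. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:mult},
which contains Theorem~\ref{thm:riesz} for $p>1$. The case $p=1$ of
Theorem~\ref{thm:riesz} was first proved in \cite{MaMue14}; we deduce it from the
same two estimates at the end.

\medskip

We use the following notation. We let $\N=\{0,1,2,\dots\}$ and
$\hat f(\xi)=\int f(v)e^{-i\xi v}\,dv$. For $1\le p<2$, the dual exponent is $p'$,
and
\[
\theta_p:=1/p-1/2,\qquad u_p:=1/(2\theta_p)=(p'/2)'.
\]
The constants implicit in $\lesssim$ may depend on the dimensions, on fixed cutoff
functions, and on the parameters $p,s,N,\varepsilon$. From now on $\chi\ge0$ is
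supported in $[1/2,2]$ and $\sum_{j\in\Z}\chi(2^j\lambda)=1$ for $\lambda>0$. For
$G\in L^2_s(\R)$ with $s>1/2$, we define $G^{(0)}$ by restricting $\hat G$ to
$\{|\tau|\le1\}$, and $G^{(\iota)}$, $\iota\ge1$, by restricting $\hat G$ to
$\{2^{\iota-1}<|\tau|\le2^\iota\}$. Then
\begin{equation}\label{eq:pieces}
G=\sum_{\iota\ge0}G^{(\iota)}\ \text{ uniformly},\qquad
\norm{G^{(\iota)}}_2\lesssim2^{-\iota s}\norm{G}_{L^2_s}.
\end{equation}

\section{The complex time heat kernel of the Grushin operator}\label{sec:heat}

For $\rho>0$, the operator $H_\rho:=-\Delta_x+\rho^2|x|^2$ on $L^2(\R^{d_1})$ has the
eigenvalues $[k]\rho$, where $[k]:=2k+d_1$ and $k\in\N$. Let $P_k^\rho$ be the
corresponding spectral projections, and write
$f^\eta(x):=\int f(x,y)e^{-i\eta y}\,dy$. Since $(Lf)^\eta=H_{|\eta|}f^\eta$ and
$(Tf)^\eta=|\eta|f^\eta$, the joint functional calculus of $L$ and $T$ is given by
\begin{equation}\label{eq:calculus}
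(m(L,T)f)^\eta=\sum_{k=0}^\infty m([k]|\eta|,|\eta|)\,P_k^{|\eta|}f^\eta
\end{equation}
for bounded Borel functions $m$; see \cite[Proposition~5]{MaSi12}. In particular,
$L$ and $T$ are injective, and $F(L)$ does not change if $F$ is modified on a null
set. With $D_{\alpha,\beta}f(x,y):=f(\alpha x,\beta y)$, we also have
\begin{equation}\label{eq:homogeneity}
m(tL,tT)=D_{\sqrt t,t}^{-1}\,m(L,T)\,D_{\sqrt t,t},\qquad t>0.
\end{equation}

By Mehler's formula \cite{Th93}, the integral kernel of $e^{-zH_\rho}$ for $\Re z>0$ is
\[
h_z(\rho;x,a)=\Big(\frac{\rho}{2\pi\sinh2\rho z}\Big)^{d_1/2}
\exp\Big(-\frac{\rho\coth\rho z}{4}|x-a|^2-\frac{\rho\tanh\rho z}{4}|x+a|^2\Big),
\]
where the power is defined by continuation from $z>0$. We shall replace $\rho$ by a
complex number $\zeta$. The partial fraction expansions of $\coth$ and $\tanh$ can
be written as
\[
\zeta\coth\zeta z=\frac1z+\sum_{k=1}^\infty\frac{2}{z+\frac{\pi^2k^2}{\zeta^2z}},
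\qquad
\zeta\tanh\zeta z=\sum_{k=1}^\infty\frac{2}{z+\frac{\pi^2(k-1/2)^2}{\zeta^2z}}.
\]
The right half-plane is closed under sums and reciprocals. So if $\Re z>0$ and
$\Re(\zeta^2z)>0$, then every term above has positive real part, and hence
\begin{equation}\label{eq:gauss}
|h_z(\zeta;x,a)|\le\Big|\frac{\zeta}{\sinh2\zeta z}\Big|^{d_1/2}
\exp\Big(-\frac{\Re z}{4|z|^2}|x-a|^2\Big).
\end{equation}
To bound the first factor we use
\begin{equation}\label{eq:sinh}
|\sinh(\sigma+i\tau)|^2=\sinh^2\sigma+\sin^2\tau\ge\sigma^2+\sin^2\tau,
\qquad\sigma,\tau\in\R.
\end{equation}

\begin{lemma}\label{lem:cauchy}
If $\Re z=1$, $\rho>0$ and $N\in\N$, then
\[
|\partial_\rho^Nh_z(\rho;x,a)|\le N!\,\Big(\frac{4|z|}{\rho}\Big)^N
\exp\Big(-\frac{|x-a|^2}{4|z|^2}\Big).
\]
\end{lemma}

\begin{proof}
On the disc $|\zeta-\rho|\le\rho/(4|z|)$ we have $|\zeta|\le\frac54\rho$ and
\[
\Re(\zeta z)\ge\rho-|\zeta-\rho||z|\ge\tfrac34\rho,\qquad
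\Re(\zeta^2z)\ge\rho^2-|\zeta+\rho||\zeta-\rho||z|\ge\tfrac7{16}\rho^2.
\]
Thus $|\sinh2\zeta z|\ge\frac32\rho>|\zeta|>0$ by \eqref{eq:sinh}. It follows that
$h_z(\,\cdot\,;x,a)$ is holomorphic on the disc, and by \eqref{eq:gauss} it is bounded
there by $\exp(-|x-a|^2/(4|z|^2))$. Now apply Cauchy's inequalities.
\end{proof}

Fix a smooth function $\varphi:\R\to\R$ supported in $[1/2,2]$. For $\mu>0$ and
a bounded Borel function $G$, let
\[
S_{G,\mu}:=G(L)\,e^{-L}\,\varphi(T/\mu).
\]

\begin{proposition}\label{prop:kernel}
Let $R\ge1$ and $G\in L^2(\R)$ with $\supp\hat G\subseteq[-R,R]$. For all $\mu>0$ and
$N\in\N$, the operator $S_{G,\mu}$ has a continuous integral kernel satisfying
\begin{equation}\label{eq:kernel}
|\K_{G,\mu}((x,y),(a,b))|\lesssim R^{1/2}\norm{G}_2\,\mu^{d_2}
\Big(1+\frac{|x-a|+\mu|y-b|}{R}\Big)^{-N}.
\end{equation}
\end{proposition}

\begin{proof}
We have $G(\lambda)e^{-\lambda}=\frac1{2\pi}\int_{-R}^R\hat G(\tau)e^{-(1-i\tau)\lambda}\,d\tau$.
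By \eqref{eq:calculus} and the substitution $\eta\mapsto\mu\eta$, the kernel is
\begin{equation}\label{eq:formula}
\frac{\mu^{d_2}}{(2\pi)^{d_2+1}}\int_{-R}^R\hat G(\tau)\int_{\R^{d_2}}
\varphi(|\eta|)\,h_{1-i\tau}(\mu|\eta|;x,a)\,e^{i\mu(y-b)\eta}\,d\eta\,d\tau.
\end{equation}
Here $|1-i\tau|\le2R$ and $1/2\le|\eta|\le2$. Lemma~\ref{lem:cauchy} therefore gives,
for every multiindex $\nu$ and uniformly in $\mu$,
\begin{equation}\label{eq:amplitude}
\big|\partial_\eta^\nu\big(\varphi(|\eta|)\,h_{1-i\tau}(\mu|\eta|;x,a)\big)\big|
\le C_\nu R^{|\nu|}e^{-|x-a|^2/(32R^2)}.
\end{equation}
Integration by parts bounds the inner integral in \eqref{eq:formula} by a constant
times $(1+\mu|y-b|/R)^{-N}e^{-|x-a|^2/(32R^2)}$. Finally,
$\norm{\hat G}_1\lesssim R^{1/2}\norm{G}_2$.
\end{proof}

\section{Restriction type estimates on dyadic shells}\label{sec:rest}

Throughout this section we assume that
\begin{equation}\label{eq:range}
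1\le p<p_{d_1,d_2},\qquad\text{or}\qquad p=1\text{ and }d_1\ge2,
\end{equation}
and write $\theta=\theta_p$. Note that $d_1\theta\ge1$, with equality only if $p=1$
and $d_1=2$. In the variable $y$ we use the estimate
\begin{equation}\label{eq:tomas}
\rho^{d_2}\int_{S^{d_2-1}}|\hat g(\rho\omega)|^2\,d\omega
\lesssim\rho^{2d_2\theta}\norm{g}_{L^p(\R^{d_2})}^2,\qquad\rho>0.
\end{equation}
It is trivial for $p=1$, and for $1<p<2(d_2+1)/(d_2+3)$ it is the rescaled form of
Tomas' theorem \cite{To75}. In the variable $x$ we use the following known bound
\cite{Ka95,KoTa05}. We include its standard derivation from Mehler's formula,
cf.\ \cite{ChOuSiYa16}.

\begin{lemma}\label{lem:hermite}
For $k\in\N$, $\rho>0$ and $g\in L^p\cap L^2(\R^{d_1})$,
\[
\norm{P_k^\rho g}_2^2\lesssim\rho\,([k]\rho)^{d_1\theta-1}\norm{g}_p^2.
\]
\end{lemma}

\begin{proof}
The substitution $x\mapsto\rho^{1/2}x$ reduces the claim to $\rho=1$. Suppose that
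$d_1\theta>1$. For $\Re z>0$ we have $\norm{e^{-zH_1}}_{2\to2}\le1$, and
$\norm{e^{-zH_1}}_{1\to\infty}\le|\sinh2z|^{-d_1/2}$ by \eqref{eq:gauss}. Interpolation
gives $\norm{e^{-zH_1}}_{p\to p'}\le|\sinh2z|^{-d_1\theta}$. Testing on eigenfunctions
shows that
\[
P_k^1=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{(\sigma+i\tau)[k]}e^{-(\sigma+i\tau)H_1}\,d\tau,
\qquad\sigma>0.
\]
Taking $\sigma=1/[k]$ and using \eqref{eq:sinh}, we get
\[
\norm{P_k^1}_{p\to2}^2\le\norm{P_k^1}_{p\to p'}
\lesssim\int_{-\pi/2}^{\pi/2}(\sigma+|\sin2\tau|)^{-d_1\theta}\,d\tau
\lesssim[k]^{d_1\theta-1}.
\]
The remaining case $p=1$, $d_1=2$ is not needed for Theorem~\ref{thm:mult}. There
the claim is the classical fact that the kernels of the projections $P_k^1$ on
$\R^2$ are bounded uniformly in $k$; see \cite[Lemma~8]{MaSi12} or
\cite[Corollary~3.2]{KoTa05}.
\end{proof}

\begin{proposition}\label{prop:rest}
Assume \eqref{eq:range}. For all $\mu>0$ and all bounded $G\in L^2(\R)$,
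\[
\norm{S_{G,\mu}}_{p\to2}+\norm{S_{G,\mu}}_{2\to p'}\lesssim\mu^{d_2\theta}\norm{G}_2.
\]
\end{proposition}

\begin{proof}
As $S_{G,\mu}^*=S_{\bar G,\mu}$, it is enough to bound the first term. Let $f$ be a
Schwartz function. Since $\lambda^{d_1\theta-1}e^{-2\lambda}$ is bounded on
$(0,\infty)$, Lemma~\ref{lem:hermite} gives
$e^{-2[k]\rho}\norm{P_k^\rho g}_2^2\lesssim\rho\norm{g}_p^2$. By \eqref{eq:calculus},
Plancherel's theorem and polar coordinates,
\[
\norm{S_{G,\mu}f}_2^2\lesssim\sum_{k=0}^\infty\int_{\mu/2}^{2\mu}|G([k]\rho)|^2
\bigg(\rho^{d_2}\int_{S^{d_2-1}}\norm{f^{\rho\omega}}_{L^p(\R^{d_1})}^2\,d\omega\bigg)d\rho.
\]
As $p\le2$, Minkowski's inequality allows us to take the $L^2$-norm in $\omega$
before the $L^p$-norm in $x$. So by \eqref{eq:tomas} the bracket is
$\lesssim\mu^{2d_2\theta}\norm{f}_p^2$. It remains to note that
\[
\sum_{k=0}^\infty\int_{\mu/2}^{2\mu}|G([k]\rho)|^2\,d\rho
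=\int_0^\infty|G(\lambda)|^2\sum_{\lambda/(2\mu)\le[k]\le2\lambda/\mu}\frac1{[k]}\,d\lambda
\lesssim\norm{G}_2^2.\qedhere
\]
\end{proof}

\section{Proofs of Theorem 1.1 and Theorem 1.2}\label{sec:proof}

We obtain the Littlewood--Paley inequality from the following general result of
Stein \cite[Chapter~IV]{St70}, in the form given to it by Cowling \cite{Co83}.

\begin{proposition}\label{prop:stein}
Let $A$ be an injective non-negative self-adjoint operator on $L^2(\R^d)$ such that
$e^{-tA}$ is a contraction on $L^q$ for all $t>0$ and $1\le q\le\infty$. If
$m(\lambda)=\lambda\int_0^\infty e^{-t\lambda}\gamma(t)\,dt$ with $\gamma\in L^\infty$,
then $\norm{m(A)}_{q\to q}\le C_q\norm{\gamma}_\infty$ for $1<q<\infty$.
\end{proposition}

This applies to $T$, which generates the Poisson semigroup in $y$. It also applies
to $L$, which is the operator of the Dirichlet form
$\int(|\nabla_xf|^2+|x|^2|\nabla_yf|^2)$.

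Let $Mw(v)$ be the supremum of the averages of $|w|$ over all axis-parallel boxes in
$\R^d$ that contain $v$, and put $M_uw:=(M|w|^u)^{1/u}$ for $u\ge1$. The operator $M$
is dominated by a composition of $d$ one-dimensional Hardy--Littlewood maximal
operators. Hence $M_u$ is bounded on $L^q$ for $q>u$. For an operator $S$ on
$L^2(\R^d)$, let $\norm{S}_{(u)}$ be the least constant such that
\[
\int_{\R^d}|Sg|^2\,w\le\norm{S}_{(u)}^2\int_{\R^d}|g|^2\,M_uw
\]
for all $g\in L^2$ and all measurable $w\ge0$. Since $M_u$ commutes with every
$D_{\alpha,\beta}$,
\begin{equation}\label{eq:invariance}
\norm{D_{\alpha,\beta}SD_{\alpha,\beta}^{-1}}_{(u)}=\norm{S}_{(u)}
\qquad\text{for all }\alpha,\beta>0.
\end{equation}
Theorem~\ref{thm:mult} is a consequence of the following uniform bound.

\begin{proposition}\label{prop:weighted}
Let $1<p<p_{d_1,d_2}$ and $s>d\theta_p$. For all $G\in L^2_s(\R)$ and $t,\mu>0$,
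\[
\norm{G(tL)\,e^{-tL}\,\varphi(T/\mu)}_{(u_p)}\lesssim\norm{G}_{L^2_s}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\psi(\lambda):=e^{-\lambda}-e^{-2\lambda}$ and
$\Psi_{j,\ell}:=\psi(2^jL)\psi(2^\ell T)$ for $j,\ell\in\Z$. We have
$\psi(2^j\lambda)=\lambda\int_{2^j}^{2^{j+1}}e^{-t\lambda}\,dt$. So by
Proposition~\ref{prop:stein}, all finite sums $\sum_j\pm\psi(2^jL)$ and
$\sum_\ell\pm\psi(2^\ell T)$ are uniformly bounded on $L^q$. We compose two such sums
and average over the signs. Khintchine's inequality for double sums
\cite[Appendix~D]{St70b} yields
\begin{equation}\label{eq:LP}
\Big\Vert\Big(\sum_{j,\ell}|\Psi_{j,\ell}f|^2\Big)^{1/2}\Big\Vert_q\le C_q\norm{f}_q,
\qquad1<q<\infty.
\end{equation}

Take $\varphi:=\chi/\psi^2$ and $S_{j,\ell}:=F(L)\varphi(2^jL)\varphi(2^\ell T)$. By
\eqref{eq:calculus},
\begin{equation}\label{eq:reproducing}
F(L)=\sum_{j,\ell}\Psi_{j,\ell}\,S_{j,\ell}\,\Psi_{j,\ell}\qquad\text{strongly on }L^2.
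\end{equation}
Choose $1<p_0<p$ so close to $p$ that $s>d\theta_{p_0}$. The functions
$G_j(\lambda):=e^\lambda\varphi(\lambda)F(2^{-j}\lambda)$ satisfy
$\norm{G_j}_{L^2_s}\lesssim\norm{F}_{\sloc,s}$, and
$S_{j,\ell}=G_j(2^jL)e^{-2^jL}\varphi(2^\ell T)$. Thus
Proposition~\ref{prop:weighted} gives
$\norm{S_{j,\ell}}_{(u_{p_0})}\lesssim\norm{F}_{\sloc,s}$ uniformly in $j,\ell$.

Let $f,g$ be Schwartz functions, and let $w\ge0$ with $\norm{w}_{u_p}=1$. Then
$\norm{M_{u_{p_0}}w}_{u_p}\lesssim1$ because $u_{p_0}<u_p$. Since $u_p$ is dual to
$p'/2$, H\"older's inequality and \eqref{eq:LP} give
\[
\int\sum_{j,\ell}|S_{j,\ell}\Psi_{j,\ell}g|^2\,w
\lesssim\norm{F}_{\sloc,s}^2\int\sum_{j,\ell}|\Psi_{j,\ell}g|^2\,M_{u_{p_0}}w
\lesssim\norm{F}_{\sloc,s}^2\norm{g}_{p'}^2.
\]
Taking the supremum over $w$, and using \eqref{eq:reproducing} and \eqref{eq:LP}, we
obtain
\begin{align*}
|(F(L)g,f)|
&\le\Big\Vert\Big(\sum_{j,\ell}|S_{j,\ell}\Psi_{j,\ell}g|^2\Big)^{1/2}\Big\Vert_{p'}
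\Big\Vert\Big(\sum_{j,\ell}|\Psi_{j,\ell}f|^2\Big)^{1/2}\Big\Vert_p\\
&\lesssim\norm{F}_{\sloc,s}\norm{g}_{p'}\norm{f}_p.
\end{align*}
As $F(L)=\bar F(L)^*$, this estimate for $\bar F$ is the claim.
\end{proof}

To prove Proposition~\ref{prop:weighted}, we use the Euclidean argument of
\cite{Fe73,Ch85} at unit scale.

\begin{lemma}\label{lem:unit}
Let $1<p<2$, and let $S$ be an integral operator on $L^2(\R^d)$ with kernel $\K$.
Suppose that $\norm{S}_{2\to p'}\le B$, and that $|\K(v,v')|\le B|v-v'|^{-d-1}$
whenever $|v-v'|\ge1$. Then $\norm{S}_{(u_p)}\lesssim B$.
\end{lemma}

\begin{proof}
Write $u=u_p$ and $\Omega(v):=(1+|v|)^{-d-1}$. Tile $\R^d$ by unit cubes $Q$, and let
$3Q$ be the concentric cube of side length $3$. On $Q$ we have
\[
|Sg|\lesssim|S(\one_{3Q}g)|+B\,\Omega*|g|.
\]
By H\"older's inequality,
\[
\sum_Q\int_Q|S(\one_{3Q}g)|^2w\le B^2\sum_Q\norm{\one_{3Q}g}_2^2\,\norm{w}_{L^u(Q)}
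\lesssim B^2\int|g|^2M_uw,
\]
because $\norm{w}_{L^u(Q)}\lesssim M_uw$ on $3Q$ and the cubes $3Q$ have bounded
overlap. By the Cauchy--Schwarz inequality,
\[
\int(\Omega*|g|)^2w\le\norm{\Omega}_1\int|g|^2\,(\Omega*w),
\]
and $\Omega*w\lesssim Mw\le M_uw$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Write $\theta=\theta_p$, and note that $s>d\theta>1$. By \eqref{eq:homogeneity} and
\eqref{eq:invariance} we may assume that $t=1$, after replacing $\mu$ by $t\mu$. So
the operator in question is $S_{G,\mu}$. Choose $\varepsilon>0$ with
$(1+\varepsilon)d\theta<s$. For $\iota\in\N$, put $R:=2^\iota$, $r:=R^{1+\varepsilon}$ and
\[
S:=D_{r,r/\mu}\,S_{G^{(\iota)},\mu}\,D_{r,r/\mu}^{-1}.
\]
The dilation has Jacobian $r^d\mu^{-d_2}$. Hence Proposition~\ref{prop:rest} gives
\[
\norm{S}_{2\to p'}=(r^d\mu^{-d_2})^\theta\norm{S_{G^{(\iota)},\mu}}_{2\to p'}
\lesssim r^{d\theta}\norm{G^{(\iota)}}_2.
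\]
By Proposition~\ref{prop:kernel}, the kernel $\K$ of $S$ satisfies, for $|v-v'|\ge1$,
\[
|\K(v,v')|\lesssim r^dR^{1/2}\norm{G^{(\iota)}}_2\,(R^\varepsilon|v-v'|)^{-N}
\le\norm{G^{(\iota)}}_2\,|v-v'|^{-d-1},
\]
provided that $N\ge d+1$ and $\varepsilon N\ge(1+\varepsilon)d+1/2$. Now
\eqref{eq:invariance}, Lemma~\ref{lem:unit} and \eqref{eq:pieces} yield
\[
\norm{S_{G^{(\iota)},\mu}}_{(u_p)}\lesssim r^{d\theta}\norm{G^{(\iota)}}_2
\lesssim2^{\iota((1+\varepsilon)d\theta-s)}\norm{G}_{L^2_s}.
\]
The series $\sum_\iota S_{G^{(\iota)},\mu}$ converges to $S_{G,\mu}$ in the operator
norm of $L^2$. So we may sum these bounds, by the triangle inequality in $L^2(w)$
and Fatou's lemma.
\end{proof}

The proof of Theorem~\ref{thm:mult} is now complete. What follows concerns only
Theorem~\ref{thm:riesz}. Since \eqref{eq:LP} fails for $q=1$, in that case we sum over
$\mu$ directly.

\begin{lemma}\label{lem:L1}
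Let $d_1\ge2$, $0<\varepsilon\le1$, $R\ge1$, and $G\in L^2(\R)$ with
$\supp\hat G\subseteq[-R,R]$. Then
$\norm{G(L)e^{-L}}_{1\to1}\lesssim R^{d/2+\varepsilon}\norm{G}_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
The case $t=0$ is trivial, so by \eqref{eq:homogeneity} we may take $t=1$. Choose $s$
with $d\theta_p<s<\delta+1/2$. Then $(1-\lambda)_+^\delta$ is locally in $L^2_s$, so it
agrees on $[0,\infty)$ with a compactly supported $F\in L^2_s(\R)$ that is smooth near
$0$. In particular $\norm{F}_{\sloc,s}<\infty$, and for $p>1$ we apply
Theorem~\ref{thm:mult}. For $p=1$, the hypothesis $p\le p_{d_1,d_2}$ forces $d_1\ge2$.
We decompose $G(\lambda):=e^\lambda F(\lambda)$ by \eqref{eq:pieces}, apply
Lemma~\ref{lem:L1} to each $G^{(\iota)}$ with $R=2^\iota$ and $\varepsilon<s-d/2$, and
sum over $\iota$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L1}]
Let $\norm{G}_2=1$ and $\varphi=\chi$. The kernel $\K$ of $G(L)e^{-L}$ is given by
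\eqref{eq:formula} without the cutoff; the integral converges absolutely by
\eqref{eq:gauss} and \eqref{eq:sinh}. We fix $(a,b)$ and bound the $L^1$-norm of
$\K(\,\cdot\,,(a,b))$. With a small absolute constant $c>0$, put
\[
\mu_\ell:=\frac{2^\ell c}{R^2(1+|a|)},\qquad
k_\ell:=\K_{G,\mu_\ell}(\,\cdot\,,(a,b)),\qquad\ell\in\Z.
\]
Let $\kappa_0:=\sum_{\ell\le0}k_\ell$, and $\kappa_\ell:=k_\ell$ for $\ell\ge1$. Then
$\K(\,\cdot\,,(a,b))=\sum_{\ell\ge0}\kappa_\ell$ pointwise.

\smallskip

(1) \textit{Pointwise bounds.} We claim that $\kappa_\ell$ obeys the bound
\eqref{eq:kernel} with $\mu=\mu_\ell$. Only $\ell=0$ requires proof. The function
$\kappa_0$ is given by \eqref{eq:formula} with $\mu=\mu_0$ and with a smooth cutoff
that equals $1$ for $|\eta|\le1$ and $0$ for $|\eta|\ge2$. So it suffices to check
\eqref{eq:amplitude} for this cutoff.

Let $\Re z=1$, $|z|\le2R$ and $|\zeta|\le4\mu_0$, so that $|\zeta z|\le8c$. For small
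$c$, Mehler's formula defines an even holomorphic function of $\zeta$ on this disc,
its first factor is bounded, and Taylor expansion gives
\[
|\zeta\coth\zeta z-1/z|+|\zeta\tanh\zeta z|\lesssim|\zeta|^2|z|
\lesssim c^2R^{-3}(1+|a|)^{-2}.
\]
Moreover, $\Re(1/z)\ge1/(4R^2)$ and $|x+a|^2\le2|x-a|^2+8|a|^2$. Fixing $c$ small
enough, we get $|h_z(\zeta;x,a)|\lesssim e^{-|x-a|^2/(32R^2)}$. Hence
$h_z(\mu_0|\eta|;x,a)=\Phi(|\eta|^2)$, where $\Phi$ is holomorphic and obeys the same
bound on the disc of radius $16$ about $0$. Cauchy's inequalities give
\eqref{eq:amplitude}.

\smallskip

(2) \textit{$L^2$-bounds.} We claim that for $\ell\ge0$,
\[
\norm{\kappa_\ell}_2\lesssim\sigma_\ell\,\mu_\ell^{d_2/2},
\qquad\text{where }\sigma_\ell:=\min\{1,2^{-\ell}R^3\}.
\]
The kernels being continuous, Proposition~\ref{prop:rest} with $p=1$ gives
$\norm{k_\ell}_2\lesssim\mu_\ell^{d_2/2}$ for all $\ell\in\Z$. Summing over $\ell\le0$
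gives the claim for $\kappa_0$. Next, by the semigroup law,
\[
k_\ell^\eta=e^{-ib\eta}\chi(|\eta|/\mu_\ell)\,G(H_{|\eta|})\,h_1(|\eta|;\,\cdot\,,a)
\]
and
\[
\norm{h_1(\rho;\,\cdot\,,a)}_2^2=h_2(\rho;a,a)
\le\Big(\frac{\rho}{\sinh4\rho}\Big)^{d_1/2}e^{-|a|^2\rho\tanh2\rho}
\lesssim\frac1{\rho^2(1+|a|)^2},
\]
where the last step uses $e^{-t}\le\min\{1,1/t\}$. Since
$\norm{G}_\infty\lesssim R^{1/2}$, Plancherel's theorem gives
$\norm{k_\ell}_2\lesssim2^{-\ell}R^{5/2}\mu_\ell^{d_2/2}$. This proves the claim.

\smallskip

(3) \textit{Summation.} Let $\Lambda:=(R/\sigma_\ell)^{\varepsilon/d}\ge1$. On the set
where $|x-a|+\mu_\ell|y-b|\le\Lambda R$ we use the Cauchy--Schwarz inequality and
step (2). On its complement we use step (1). For $N$ large, this gives
\[
\norm{\kappa_\ell}_1\lesssim(\Lambda R)^{d/2}\sigma_\ell+R^{d+1/2}\Lambda^{d-N}
\lesssim R^{(d+\varepsilon)/2}\sigma_\ell^{1/2}.
\]
The lemma follows, since
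$\sum_{\ell\ge0}\sigma_\ell^{1/2}\lesssim1+\log R\lesssim R^{\varepsilon/2}$.
\end{proof}

\end{document}
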